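# Rigidity of Robinson–Schensted shapes in locally uniform environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a long random word in $n$ letters whose letter frequencies vary along the word. In the diffusive limit, its Robinson–Schensted shape is given by disjoint last passage paths through $n$ Brownian motions, with drifts that depend on both the letter and the time. Exact formulas are known only when the drift is a function of the letter plus a function of the time. We prove that for every bounded supermodular drift, however irregular, the rows fluctuate by at most $O(\log^3n)$ row spacings, outside an arbitrarily small proportion of rows and times. Standard concentration gives $O(\sqrt n)$, and the solvable case shows that our bound is optimal up to the power of the logarithm. The proof uses a hidden convexity: the joint law of all rows at all times is log-concave.

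## 1. Introduction

Sjöstrand [19] proved that the Young diagram of a permutation sampled from an arbitrary planar density has a limit shape. If the diagram has about $n$ rows, such a theorem locates a row to within $o(n)$ times the typical difference between consecutive rows. For uniform permutations the true error is far smaller, of order $\sqrt{\log n}$ spacings. This phenomenon is called *rigidity*. Its proofs rely on exact formulas, which disappear when the density is not a product.

We show that rigidity survives without exact formulas. We work with locally uniform random *words*, in which each letter occurs many times and the letter frequencies change with the position. Our only structural assumption is positive dependence: later positions favor larger letters.

The idea is to use the output of the Robinson–Schensted correspondence as the basic random variable. The likelihood of the input turns out to be a log-concave function of the output. The rows then form a random surface with a convex, though highly nonlocal, interaction, and we bound its fluctuations by comparison with an electrical network.

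Our argument needs row lengths that vary continuously. It does not settle the corresponding question for permutations with a fixed density.

## 2. Background and significance

The shape of a uniformly random word has a Brownian limit. Its rows are last passage values through independent Brownian motions, and they evolve like the eigenvalues of a Hermitian Brownian motion [2, 17, 18]. A matrix description persists if the $i$th motion has drift $a_i+c(t)$; see [3]. For other drifts we know of no determinantal or matrix description.

### 2.1. How far can a row move?

Without drift, a row in the bulk fluctuates by order $\sqrt{\log n}$ spacings, by Gustavsson's theorem [11]. Bogachev and Su [5] proved the analogous result for uniform permutations. In random matrix theory, rigidity is known to be robust: it holds for independent entries with a variance profile [1, 8]. Those proofs use the resolvent, which has no counterpart here.

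**Question 2.1.** Is the Robinson–Schensted shape rigid when the input is not exactly solvable?

The Gaussian Poincaré inequality shows that the sum of the first $k$ rows fluctuates by $O(n)$. Since the rows are ordered, it follows that most rows fluctuate by $O(\sqrt n)$ spacings. We know of no earlier bound for general drifts that is better than a power of $n$.

### 2.2. Novelty

We answer Question 2.1 positively for all bounded supermodular drifts. These have about $n^2$ free parameters, against about $2n$ in the solvable family, and need not converge to any profile.

There are two new ingredients. The first is the log-concavity of the shape process. The second is an identity that expresses the pressure between consecutive rows through their mean velocities. It replaces the explicit limit shape, and it is the reason that we need no regularity assumption.

### 2.3. Relation to inversion formulas

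Noumi and Yamada [16] inverted the Robinson–Schensted–Knuth correspondence by means of nonintersecting paths; see also Danilov and Koshevoy [7]. For two lines, an explicit inverse appears in [4]. The formula in Section 4 is a version of these results. We prove it in the form that we need.

### 2.4. Relation to random surfaces

Bounding the variance of a convex random surface by an effective resistance goes back to Brascamp, Lieb and Lebowitz [6]. Magazinov and Peled [15] used the Prékopa–Leindler inequality to exploit convexity that is available only with high probability. Klartag [12] showed that a log-concave measure on a cube has a quantitative convexity even when its potential does not. We borrow both ideas, and Lemma 7.1 is a variant of Klartag's transport argument.

## 3. Terminology and results

### 3.1. Probabilistic setting

Fix $A\ge1$. Let $b=(b_{i,s})$ be an $n\times n$ matrix with $|b_{i,s}|\le A$ that is *supermodular*:
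$$b_{i,s}+b_{i+1,s+1}\ge b_{i+1,s}+b_{i,s+1}\qquad(1\le i,s<n).$$
An example is $b_{i,s}=\log\rho(s/n,i/n)$, where $\rho$ is a smooth positive density with $\partial_x\partial_y\log\rho\ge0$. Equality throughout is the solvable case.

Let $B_1,\dots,B_n$ be independent Brownian motions on $[0,n]$, started at zero, where $B_i$ has drift $b_{i,s}$ on $(s-1,s]$.

### 3.2. The shape

For $k\le m\le n$, put
$$\Lambda_k(m,t)=\sup\sum_{j=1}^k\int_0^t dB_{i_j(s)}(s),\qquad \lambda_k(m,t)=\Lambda_k(m,t)-\Lambda_{k-1}(m,t),$$
where $\Lambda_0=0$. The supremum is over nondecreasing functions $i_1<\dots<i_k$ from $[0,t]$ to $\{1,\dots,m\}$. We omit $m$ when $m=n$. Then $\lambda_1(t)\ge\dots\ge\lambda_n(t)$, and we call $\lambda_k$ the $k$th *row*.

The definition makes sense for deterministic $B$. If $B_i$ counts the occurrences of the letter $i$ in a word, then by Greene's theorem [10], $\lambda(m,t)$ is the shape of the subword formed by the letters at most $m$ up to time $t$. Each $\Lambda_k$ is $2n^2$-Lipschitz in the supremum norm of $B$. Adding one function to every $B_i$ adds that function to every row.

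### 3.3. Main results

We give $\{1,\dots,n\}\times[0,n]$ the product of counting measure and Lebesgue measure.

**Theorem 3.1.** *For all $A\ge1$ and $0<\varepsilon<1$ there is a constant $C$ with the following property. For every $n\ge C$ and every $b$ as above, there is a set $\mathcal G$ of pairs $(k,t)$, of measure at least $(1-\varepsilon)n^2$, on which the following holds.*

*(a) The standard deviation of $\lambda_k(t)$ is at most $C\log^3n$, and for all $u>0$,*
$$\mathbb P\bigl(|\lambda_k(t)-\mathbb E\lambda_k(t)|\ge Cu\log^3n\bigr)\le e^{1-u}.$$

*(b) We have $C^{-1}\le\mathbb E\bigl(\lambda_k(t)-\lambda_{k+2}(t)\bigr)\le C$.*

Part (b) says that the unit in part (a) is the row spacing. Some exceptional set is necessary, since already for $b=0$ the first row fluctuates by a power of $n$. The proof is completed in Section 8, where we also deduce a statement about words.

**Corollary 3.2.** *Let $N\ge n^{11}$. Form a word by letting each letter $i$ occur, independently, at the times of a Poisson process with intensity $N+\sqrt N\,b_{i,s}$ on $(s-1,s]$. Let $\ell_k(t)$ be the $k$th row of its shape at time $t$. If $n$ is large in terms of $A$ and $\varepsilon$, then for all $(k,t)\in\mathcal G$,*
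$$\mathbb P\bigl(|\ell_k(t)-Nt-\sqrt N\,\mathbb E\lambda_k(t)|>\sqrt N\log^5n\bigr)\le n^{-10}.$$

Our second theorem is the structural fact behind these results. Let $\gamma$ be the law of a standard Brownian motion in $\mathbb R^n$, restricted to $[1,n]$. Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. A path $w$ is *ordered* if $w_1\ge\dots\ge w_n$ at all times, with strict inequalities at times $1$ and $n$. A *test path* is a continuous piecewise linear path with compact support in $(1,n)$.

**Theorem 3.3.** *The law of $(\lambda(t))_{1\le t\le n}$ has the log-concave density*
$$p(w)=\Delta(w(1))\,e^{\phi(w)}\,\mathbf 1[w\text{ is ordered}]$$
*with respect to $\gamma$. Here $\phi$ is a finite concave function on the paths with $w_1(n)>\dots>w_n(n)$, and every test path $\xi$ satisfies*
$$|\phi(w+\xi)-\phi(w)|\le5A\sum_k\int|\dot\xi_k|.\tag{3.1}$$

### 3.4. Organization of the paper

- **Section 4.** We express the input as a concave function of the output.
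- **Section 5.** We prove Theorem 3.3 and some bounds on the mean shape.
- **Section 6.** We construct the pressure between consecutive rows.
- **Section 7.** We show that gaps under sufficient pressure behave like resistors.
- **Section 8.** We send a flow through these resistors and prove Theorem 3.1.
- **Section 9.** We list some open problems.

Throughout, $c$ and $C$ are positive constants that depend only on $A$ and $\varepsilon$, and $n$ is large.

## 4. Inverting Greene's theorem

Let $\sigma$ be a finite set of points with distinct $x$-coordinates and distinct $y$-coordinates. Draw a grid with one point in each row and each column of squares. Attach to each grid vertex the Robinson–Schensted shape of the points south-west of it. The shapes at the ends of an edge are equal or differ by one cell. In the second case, label the edge by the row of that cell.

Fomin's local rule [20, Section 7.13] says the following. Suppose a square has labels $e$ on its top edge and $a$ on its right edge, either of which may be absent.

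- If $a=e\ge2$, then its bottom and left edges are both labeled $a-1$.
- If $a=e=1$, then those edges are unlabeled. This happens exactly when the square contains a point.
- Otherwise, the bottom edge inherits $e$ and the left edge inherits $a$.

Let $K$ be at least the number of rows of the shape of $\sigma$. Let $\mathcal H$ be the set of functions $u:\{0,\dots,K\}\to\mathbb Z$ with $u(0)=0$ and increments in $\{0,1\}$, ordered pointwise. We write $i\in u$ if $u(i)>u(i-1)$.

Consider a grid path with right steps and down steps. Assign to its steps a nonincreasing sequence of elements of $\mathcal H$. A labeled right step pays $1$ if its label belongs to its function, and a labeled down step pays $1$ if its label does not. The *cost* of the path is the least possible total payment.

**Lemma 4.1.** *Let $z$ be a grid vertex. Let $\Gamma$ start at the top of the grid above $z$, run right to the corner, and then run down to the height of $z$. The cost of $\Gamma$ is the number of points north-east of $z$.*

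*Proof.* We push $\Gamma$ across one square at a time until it passes through $z$. The final path takes all its down steps first. It has cost zero, since we may use the largest element of $\mathcal H$ on the down steps and the smallest on the right steps. So it suffices to show that crossing a square lowers the cost by the number of points in it.

Fix the functions assigned to all other steps. The two steps along the square receive functions $v\ge v'$ in an interval $[u^-,u^+]$ of $\mathcal H$. If one of these steps is unlabeled, the least payment does not change.

Suppose $a\ne e$. We claim that if the conditions $e\notin u$ and $a\in u$ can each be met in $[u^-,u^+]$, then they can be met together. This makes the least payment independent of the order of the steps.

Indeed, $[u^-,u^+]$ is defined by integer difference constraints on the graph formed by the path $0,\dots,K$ and a root joined to every vertex. Such a system is solvable unless it has a negative simple cycle. The two conditions read $u(e)-u(e-1)\le0$ and $u(a-1)-u(a)\le-1$. They tighten oppositely directed arcs on different edges of the path, and no simple cycle uses both arcs. The claim follows.

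Suppose $a=e$. Before the move, the payment is $\mathbf 1[a\in v]+\mathbf 1[a\notin v']$. It equals $1$ when $v=v'$, and it can vanish only if $v'(a-1)<v(a-1)$. For $a=1$ this is impossible, so the least payment drops from $1$ to $0$, as required.

For $a\ge2$, the payment after the move is $\mathbf 1[a-1\notin v]+\mathbf 1[a-1\in v']$. Again it equals $1$ when $v=v'$, and it can vanish only if $v'(a-1)<v(a-1)$. Conversely, suppose $u^-(a-1)<u^+(a-1)$. Descend from $u^+$ to $u^-$ in $\mathcal H$ by lowering one value by $1$ at a time. The pair $v,v'$ at a stage where the value at $a-1$ is lowered makes both payments vanish. Thus the two minima agree. ∎

**Proposition 4.2.** *For integers $1\le m,t<n$, there is a concave Lipschitz function $M_{m,t}(w,g)$ of a continuous path $w:[1,n]\to\mathbb R^n$ and an array $g=(g_{i,k})_{k\le i\le n}$ with the following properties.*

*(a) For all continuous $B$ with $B(0)=0$, and with $g_{i,k}=\lambda_k(i,n)$,*
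$$\sum_{i>m}\bigl(B_i(n)-B_i(t)\bigr)=M_{m,t}(\lambda,g).$$

*(b) Adding a test path $\xi$ to $w$ changes $M_{m,t}$ by at most $\sum_k\int|\dot\xi_k|$.*

*Proof.* First let $B$ be the counting functions of a word. Represent a letter $i$ at time $s$ by the point $(s,i+s/2n)$, and apply Lemma 4.1 with $K=n$. The right steps of $\Gamma$ are the jumps of $\lambda$ after time $t$. The down steps run through the letters $i=n,\dots,m+1$. Each letter adds a horizontal strip to the shape, so it contributes the labels $k=1,\dots,i$ in this order, with multiplicities $g_{i,k}-g_{i-1,k}$, where $g_{i-1,i}=0$.

Consecutive down steps with the same label may be given the same function. Hence the left side of (a) equals $M(\lambda,g)$, where
$$M(w,g)=\inf_u\Bigl(\sum_k\int_t^n\mathbf 1[k\in u_s]\,dw_k(s)+\sum_{i>m}\sum_{k\le i}\mathbf 1[k\notin u_{i,k}]\,(g_{i,k}-g_{i-1,k})\Bigr).$$
The infimum is over nonincreasing families in $\mathcal H$, indexed first by $s\in[t,n]$ and then by the pairs $(i,k)$ in the order above. Each linear functional in the infimum involves a number of increments that is bounded in terms of $n$. So $M$ is concave, positively homogeneous and Lipschitz in the supremum norm, and it satisfies (b). By scaling and approximation, (a) holds with $M$ for all smooth strictly increasing $B$.

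For $R\ge0$, let $M^R(w,g)$ be obtained by adding $Rs$ to every $w_k(s)$, adding $Rn$ to every $g_{i,k}$, applying $M$, and subtracting $R(n-m)(n-t)$. The case $B_i(s)=s$ shows that $M^R(0,0)=0$, and that every functional in the infimum has a nonnegative coefficient of $R$ after this subtraction. Thus the $M^R$ increase with $R$. They are concave and uniformly Lipschitz, so they converge to a concave Lipschitz function $M_{m,t}$ satisfying (b).

If $B$ is smooth, then $B_i(s)+Rs$ is strictly increasing for large $R$, which gives (a). The general case follows by continuity. ∎

## 5. Log-concavity of the shape

We use the following known description of the case $b=0$; see [17, 18] and [4, Section 5]. The process $\lambda$ is Dyson's Brownian motion started at zero, so its law on $[1,n]$ has $\gamma$-density proportional to
$$\Delta(w(1))\,\Delta(w(n))\,\mathbf 1[w\text{ is ordered}].$$
Given the whole path $\lambda$, the array $g=(\lambda_k(i,n))$ is uniform on the Gelfand–Tsetlin polytope $\mathrm{GT}(\lambda(n))$. This is the set of arrays with $g_{n,k}=\lambda_k(n)$ and $g_{i,k}\ge g_{i-1,k}\ge g_{i,k+1}$. Its volume is proportional to $\Delta(\lambda(n))$.

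*Proof of Theorem 3.3.* The law of $B$ has density proportional to $e^f$ with respect to the driftless law, where
$$f=\sum_{i,s}b_{i,s}\bigl(B_i(s)-B_i(s-1)\bigr).$$
Put $K_{m,t}=b_{m,t}+b_{m+1,t+1}-b_{m+1,t}-b_{m,t+1}$. These numbers are nonnegative and sum to at most $4A$. Summation by parts and Proposition 4.2 give
$$f=\sum_{s,k}b_{1,s}\bigl(\lambda_k(s)-\lambda_k(s-1)\bigr)+\sum_i(b_{i,1}-b_{1,1})B_i(n)+\sum_{1\le m,t<n}K_{m,t}M_{m,t}(\lambda,g).$$
Here $\lambda(0)=0$, and $B_i(n)=\sum_kg_{i,k}-\sum_kg_{i-1,k}$ is linear in $g$. So $f$ is a concave function of $(\lambda|_{[1,n]},g)$, and it satisfies (3.1) for each fixed $g$. The asserted density holds with
$$\phi(w)=\text{const}+\log\int_{\mathrm{GT}(w(n))}e^{f(w,g)}\,dg.$$
This function is concave by Prékopa's theorem, and it inherits (3.1). Finally, $\Delta$ is log-concave on ordered vectors. ∎

We need the Prékopa–Leindler inequality for Gaussian measures [9].

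**Lemma 5.1.** *Consider a centered Gaussian measure on a separable Banach space, with Cameron–Martin space $H$. Suppose that nonnegative integrable Borel functions satisfy*
$$F\Bigl(\frac{x+y}2\Bigr)\ge e^{-\|x-y\|_H^2/8}\sqrt{F^+(x)F^-(y)}\qquad\text{whenever }x-y\in H.$$
*Then $(\int F)^2\ge\int F^+\int F^-$.*

*Proof.* Apply the classical inequality in the first $d$ coordinates of an orthonormal basis of $H$, with the other coordinates fixed. Let $d\to\infty$, using reverse martingale convergence and the zero–one law. ∎

For $\gamma$ we have $\|\xi\|_H^2=|\xi(1)|^2+\int_1^n|\dot\xi|^2$. Theorem 3.3 and Lemma 5.1 show that $\lambda|_{[1,n]}$ has a log-concave law, and hence so does every continuous linear functional $X$ of it. We use two standard facts about such variables [14]:

- If $X$ lies in an interval of length $\ell$ with probability at least $1/2$, then its standard deviation $\operatorname{sd}X$ is at most $2\ell$.
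- For all $u>0$, we have $\mathbb P(|X-\mathbb EX|\ge u\operatorname{sd}X)\le e^{1-u}$.

Now let $X=\sum_k\int_1^nh_k\,d\lambda_k$, with each $h_k$ of bounded variation, and put $v=\sum_k\int h_k^2$. Lemma 5.1, applied to the functions $pe^{sX}$, shows that $\log\mathbb Ee^{sX}-s^2v/2$ is concave in $s$. Therefore
$$\mathbb Ee^{s(X-\mathbb EX)}\le e^{s^2v/2},\qquad \operatorname{Var}X\le v.\tag{5.1}$$

Write $\bar\lambda_k=\mathbb E\lambda_k$ and $\tau=\varepsilon n/10$. For $k\le n-2$, we collect the local data of the mean shape in the function
$$\omega_k=1+(\bar\lambda_k-\bar\lambda_{k+2})+\dot{\bar\lambda}_k^2+\dot{\bar\lambda}_{k+1}^2+\dot{\bar\lambda}_{k+2}^2.$$

**Lemma 5.2.** *The functions $\bar\lambda_k$ are absolutely continuous on $[1,n]$, with square integrable derivatives. Moreover,*
$$\sum_k\int_\tau^n\omega_k\le Cn^2,\qquad\bar\lambda_1(t)-\bar\lambda_n(t)\le Cn,\qquad\operatorname{Var}\Lambda_k(t)\le n^2.$$

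*Proof.* Let $\mathbb E_0$ and $\bar\lambda^0$ refer to $b=0$. The relative entropy of the law of $B$ with respect to the driftless law is at most $A^2n^2/2$. The entropy inequality and (5.1) for $b=0$ give
$$\mathbb EX-\mathbb E_0X\le(A^2n^2+v)/2.$$
Optimizing over step functions $h_k$ shows that $\bar\lambda-\bar\lambda^0$ is absolutely continuous and that its derivative has squared $L^2$-norm at most $A^2n^2$.

Next, $\bar\lambda^0_k(t)=\sqrt t\,x_k$, where $x_k$ is the mean of the $k$th GUE eigenvalue. These means satisfy $\sum_kx_k^2\le n^2$ and $|x_k|\le C\sqrt n$. This bounds the derivative terms in $\omega_k$.

The row $\lambda_1$ is a maximum over single paths, and $\lambda_n$ is a minimum over the single path left unused by $n-1$ disjoint paths. So the drift changes each by at most $An$. This proves the second bound, and hence the first. The last bound is the Gaussian Poincaré inequality for a supremum of variables of variance $kt$. ∎

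## 6. The pressure between two rows

A *bump* is a nonnegative real-valued test path. We write $e_k$ for the $k$th coordinate vector.

**Proposition 6.1.** *There are nondecreasing right-continuous functions $\psi_1,\dots,\psi_{n-1}$ on $(1,n)$ such that, with $\psi_0=0$ and $\pi_k=d\psi_k$, the following holds.*

*(a) Almost everywhere, $|\psi_k-\psi_{k-1}|\le|\dot{\bar\lambda}_k|+5A$.*

*(b) For a bump $\chi$, put $Z(h)=\mathbb P(\lambda_k-\lambda_{k+1}\ge h\chi\text{ on }[1,n])$. Then*
$$Z'(0+)=-\int\chi\,d\pi_k,\qquad Z(h)\le\exp\Bigl(-h\int\chi\,d\pi_k\Bigr)\quad(h\ge0).$$

We call $\pi_k$ the *pressure* on the $k$th gap.

*Proof.* For a test path $\xi$, let $D(\xi)$ be the expected right derivative of $\phi$ at $\lambda$ in the direction $\xi$. By concavity, $D$ is superadditive and positively homogeneous. It is also odd. Indeed, on each line parallel to $\xi$, the function $\phi$ is differentiable outside a countable set, and the conditional law of $\lambda$ is absolutely continuous. Thus $D$ is linear. By (3.1) and the Hahn–Banach theorem,
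$$D(\xi)=\sum_j\int\eta_j\dot\xi_j\qquad\text{with }|\eta_j|\le5A.$$
Define $\psi_k=\sum_{j\le k}(\eta_j-\dot{\bar\lambda}_j)$, which satisfies (a).

Let $\xi=\chi(e_1+\dots+e_k)$. Translation by $h\xi$ maps the ordered paths bijectively onto the ordered paths whose $k$th gap is at least $h\chi$. The Cameron–Martin formula gives
$$Z(h)=\mathbb E\exp\Bigl(-h\sum_{j\le k}\int\dot\chi\,d\lambda_j-\frac{h^2k}2\int\dot\chi^2+\phi(\lambda+h\xi)-\phi(\lambda)\Bigr).$$
By (3.1) and (5.1), we may differentiate under the expectation, and we obtain $Z'(0+)=\int\dot\chi\,\psi_k$. This is nonpositive for every bump, so $\psi_k$ has a nondecreasing version, and $Z'(0+)=-\int\chi\,d\pi_k$. Finally, $Z$ is log-concave because the law of $\lambda$ is, and $Z(0)=1$. Hence $\log Z$ lies below its tangent at zero. ∎

Two consequences will be used repeatedly:
$$|\psi_{k+1}-\psi_k|\le6A\sqrt{\omega_k}\ \text{ a.e.},\qquad\pi_k([2\tau,n-\tau])\le Cn.\tag{6.1}$$
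For the second, Lemma 5.2 and (a) give $\int_\tau^n|\psi_k|\le Cn^2$, and $\psi_k$ is monotone.

We next describe the effect of moving one row by a bump. Let $k\le n-2$ and $\int\dot\chi^2=1$. Write
$$w=w^\circ+z\chi e_{k+1},\qquad z=\int\dot\chi\,dw_{k+1}.$$
Under $\gamma$, the coefficient $z$ is standard normal and independent of $w^\circ$. Under the law of $\lambda$, given $w^\circ$, it ranges over $[L,U]$, where
$$U=\inf_{\chi>0}\frac{w^\circ_k-w^\circ_{k+1}}\chi,\qquad L=-\inf_{\chi>0}\frac{w^\circ_{k+1}-w^\circ_{k+2}}\chi.\tag{6.2}$$
Its conditional density is proportional to $e^{-z^2/2+\phi}$, and $\phi$ is $5A\int|\dot\chi|$-Lipschitz in $z$. The event $U-z\ge h$ says that the $k$th gap is at least $h\chi$. The event $z-L\ge h$ says the same of the next gap.

**Lemma 6.2.** *For every $M\geq1$ there is a $c_M>0$, depending only on $M$ and $A$, with the following property. Suppose that $k\le n-2$ and that $I\subset[2,n-1]$ is an open unit interval with midpoint $t$ and $\int_I\omega_k\le M$. Then $d=\bar\lambda_k(t)-\bar\lambda_{k+2}(t)$ satisfies $d\le3M$ and $\pi_k(I)\ge c_M/d$.*

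*Proof.* The mean of $\bar\lambda_k-\bar\lambda_{k+2}$ on $I$ is at most $M$, and its variation is at most $2\sqrt M$. So $d\le3M$.

Let $\chi$ be the tent of height $1/2$ on $I$. Then $|\mathbb Ez|\le\sqrt M$ and $\operatorname{Var}z\le1$, and
$$U-L\le2\bigl(\lambda_k(t)-\lambda_{k+2}(t)\bigr).$$
With probability at least $1/2$, we have both $|z|\le\sqrt M+2$ and $U-L\le8d$. In that case $[L,U]$ lies in a bounded interval depending only on $M$. So the conditional density of $z$ is at least a constant times $1/d$ throughout $[L,U]$, with a constant depending only on $M$ and $A$. Since
$$\int\chi\,d\pi_k=\lim_{h\downarrow0}h^{-1}\mathbb P(U-z<h),$$
Fatou's lemma completes the proof. ∎

## 7. Fluctuations of the gaps

Inequality (5.1) says that each row is stiff in the time direction. We now show that the ordering constraints also make the surface stiff across the rows. The gain comes from the following lemma.

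**Lemma 7.1.** *For every $\kappa>0$ there is a $c_\kappa>0$ with the following property. Let $F^\pm$ be positive continuous functions on boxes $\prod_{j=1}^d[L^\pm_j,U^\pm_j]$ with side lengths in $(0,\kappa]$. Suppose that changing one coordinate changes $\log F^\pm$ by at most $\kappa$. If $F\ge0$ is measurable and*
$$F\Bigl(\frac{z+z'}2\Bigr)\ge e^{|z-z'|^2/16}\sqrt{F^+(z)F^-(z')}$$
*for all $z,z'$ in the respective boxes, then*
$$\int F\ge e^{c_\kappa|U^+-U^-|^2}\Bigl(\int F^+\int F^-\Bigr)^{1/2}.$$

*Proof.* First let $d=1$. Let $z_\pm(q)$, $0\le q\le1$, be the quantile functions of the normalized densities $F^\pm$. Their derivatives satisfy $z_\pm'=\int F^\pm/F^\pm(z_\pm)\le\kappa e^\kappa$. Put $D=z_+-z_-$. The substitution $z=(z_++z_-)/2$ gives
$$\int F\ge\Bigl(\int F^+\int F^-\Bigr)^{1/2}\int_0^1e^{D^2/16}\,\frac{z_+'+z_-'}{2\sqrt{z_+'z_-'}}\,dq.$$
The logarithm of the fraction is at least
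$$\frac{D'^2}{2(z'_++z'_-)^2}\ge\frac{D'^2}{8\kappa^2e^{2\kappa}}.$$
Now apply Jensen's inequality and the bound $D(1)^2\le2\int_0^1(D^2+D'^2)$, noting that $D(1)=U^+-U^-$.

For general $d$, integrate out the coordinates one at a time. The bound on the oscillation in each remaining coordinate passes to the marginals. ∎

Put $\beta=(\log n)^{3/2}$. For an interval $I$, let $aI$ be the concentric closed interval that is $a$ times as long. Dyadic intervals are taken to be half-open.

**Definition 7.2.** Let $k\le n-2$, and let $I$ be a dyadic interval with $5I\subset[2\tau,n-\tau]$. The pair $(k,I)$ is *tight* if
$$|I|\,\pi_k(3I)^2\ge\beta^2\Bigl(1+\int_{5I}\omega_k\Bigr).$$

By (6.1), a tight pair has $|I|\ge n^{-3}$. The next proposition says that a tight pair acts as a resistor of resistance $O(|I|)$.

**Proposition 7.3.** *Fix $r>0$. For each tight pair $(k,I)$ with $|I|=r$, let $\theta_{k,I}$ be a positive measure on $I$ of mass $a_{k,I}$. Then*
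$$X=\sum_{(k,I)}\int(\lambda_k-\lambda_{k+1})\,d\theta_{k,I}\qquad\text{satisfies}\qquad\operatorname{Var}X\le Cr\sum_{(k,I)}a_{k,I}^2.$$

*Proof.* Split the pairs into ten classes, according to the parity of $k$ and the position of $I$ modulo $5$. It suffices to treat one class. We index its at most $n^5$ members by $j=(k,I)$. Put $\sigma^2=r\sum_ja_j^2$, which we may assume is positive, and $W_j=(1+\int_{5I}\omega_k)^{1/2}$.

Let $\chi_j$ be the trapezoid supported on $5I$ that equals $\sqrt{r/2}$ on $3I$. The paths $\chi_je_{k+1}$ are orthonormal in $H$. Write
$$w=w^\circ+\sum_jz_j\chi_je_{k+1}$$
for the corresponding Gaussian decomposition. Bumps on the same row have supports with disjoint interiors, and adjacent rows do not both carry bumps. So, given $w^\circ$, the vector $z$ ranges over a box $\prod_j[L_j,U_j]$, with endpoints as in (6.2).

*The box is usually thin.* Tightness gives $\int\chi_j\,d\pi_k\ge\beta W_j/\sqrt2$. By (6.1) and integration by parts, $\int\chi_j\,d\pi_{k+1}$ differs from this integral by at most $6AW_j$. Hence both integrals are at least $\beta W_j/2$. Also, $|\mathbb Ez_j|\le W_j$.

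Let $G$ be the set of $w^\circ$ for which $p$ is positive on the box and, for every $j$,
$$0<U_j-L_j\le\frac{24}{W_j\sqrt{\log n}},\qquad|L_j|,|U_j|\le W_j+5\sqrt{\log n}.$$
Proposition 6.1(b), inequality (5.1) and a union bound give $\mathbb P(w^\circ\notin G)\le4/n$.

Define
$$F=p\,e^{-|z|^2/2},\qquad F^\pm=\mathbf 1_G(w^\circ)\,F\,e^{\pm X/\sigma}.$$
For $w^\circ\in G$, the function $\log F^\pm$ is Lipschitz in $z_j$ on the box, with constant at most
$$W_j+5\sqrt{\log n}+5A\sqrt{2r}+1.$$
Since $\sqrt r\le W_j$, the side lengths and the oscillations in each coordinate are bounded by a constant $\kappa$ depending only on $A$.

*The box controls $X$.* Take $w^{\circ+},w^{\circ-}\in G$ with difference $\xi\in H$. Take $z^\pm$ in their boxes, and let $w^\pm$ be the resulting paths. For $j=(k,I)$, put $h=\xi_k-\xi_{k+1}$.

If $|h|\ge\delta>0$ throughout $5I$, then $h$ has constant sign there, and (6.2) gives $|U^+_j-U^-_j|\ge\delta/\sqrt r$. Consequently,
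$$\sup_{5I}|h|\le\sqrt r\,|U^+_j-U^-_j|+\sqrt{5r}\,\|\dot h\|_{L^2(5I)}.$$
The $j$th bump contributes at most $\sqrt r\,a_j|z^+_j-z^-_j|$ to $|X(w^+)-X(w^-)|$. By the Cauchy–Schwarz inequality,
$$|X(w^+)-X(w^-)|\le C\sigma\sqrt E,\qquad E=\|\xi\|_H^2+|U^+-U^-|^2+|z^+-z^-|^2.$$
In particular, with $\delta_0=\min(1/16,c_\kappa)$,
$$\frac{|X(w^+)-X(w^-)|}{2\sigma}\le C+\delta_0E.$$

*Conclusion.* Since $p$ is log-concave,
$$F\Bigl(\frac{w^++w^-}2\Bigr)\ge\sqrt{F^+(w^+)F^-(w^-)}\,\exp\Bigl(\frac{|z^+-z^-|^2}8-C-\delta_0E\Bigr).$$
We apply Lemma 7.1 in the variable $z$. Its gain cancels the term $\delta_0|U^+-U^-|^2$, so
$$\int F\Bigl(\frac{w^{\circ+}+w^{\circ-}}2,z\Bigr)dz\ge e^{-C-\|\xi\|_H^2/8}\Bigl(\int F^+(w^{\circ+},z)\,dz\int F^-(w^{\circ-},z)\,dz\Bigr)^{1/2}.$$
This is trivially true if either $w^{\circ\pm}$ lies outside $G$. Lemma 5.1, applied in the variable $w^\circ$, now yields
$$\mathbb E\bigl[\mathbf 1_Ge^{X/\sigma}\bigr]\,\mathbb E\bigl[\mathbf 1_Ge^{-X/\sigma}\bigr]\le C.$$
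So an independent copy $X'$ satisfies $\mathbb P(|X-X'|>u\sigma)\le8/n+Ce^{-u}$. Hence $X$ lies in some interval of length $C\sigma$ with probability at least $1/2$. As $X$ is log-concave, $\operatorname{sd}X\le C\sigma$. ∎

## 8. A flow and the main theorem

We compare one row with the average of order $n$ rows below it, using a flow that follows the pressure. At distance $j$ from its source the flow has size about $1/j$, so its energy is logarithmic, as in a planar network.

### 8.1. Good points

In this subsection, set $\omega_k=0$ outside $[\tau,n]$ and for $k>n-2$. Given $M\ge1$ and $\theta\ge2$, put $j_0=\lceil M\beta^2\rceil$. Let $\mathcal G$ consist of the pairs $(k,t)$ that satisfy the following conditions.

- **(G1)** $k\le n-\tau$ and $3\tau\le t\le n-2\tau$.
- **(G2)** $\int_{t-s}^{t+s}\omega_k\le Ms$ for all $s>0$.
- **(G3)** $\sum_{i=0}^j\int_{t-13\theta j}^{t+13\theta j}\omega_{k+i}\le M\theta j^2$ for all integers $j\ge1$.
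- **(G4)** $\bar\lambda_k(t)-\bar\lambda_{k+j_0}(t)\le Mj_0$.
- **(G5)** $\pi_k([t-\tfrac12,t+\tfrac12])\le M$.

Condition (G1) removes measure at most $6\tau n+n$. Conditions (G2) and (G3) each remove at most $Cn^2/M$, by Lemma 5.2 and the Hardy–Littlewood maximal inequality. For (G3), the constant does not depend on $\theta$, since the maximal inequality for rectangles of one fixed shape is uniform in that shape. Conditions (G4) and (G5) each remove at most $Cn^2/M$, by Markov's inequality, Lemma 5.2 and (6.1).

We may therefore fix $M$, independently of $\theta$, so that $\mathcal G$ has measure at least $(1-\varepsilon)n^2$.

If (G1) and (G2) hold and $1\le s\le\tau$, then at least half of the first $\lfloor s\rfloor$ unit intervals on either side of $t$ carry $\omega_k$-mass at most $4M$. Lemma 6.2 gives a constant $c_0>0$, independent of $\theta$, such that
$$\psi_k(t+s)-\psi_k(t)\ge c_0s,\qquad\psi_k(t)-\psi_k(t-s)\ge c_0s.\tag{8.1}$$
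We now fix $\theta=2+2(12AM+1)/c_0$ and put $J=\lfloor\tau/(30\theta)\rfloor$.

### 8.2. The flow

Fix $(k,t)\in\mathcal G$, and let $I_j=[t-\theta j,t+\theta j]$.

**Lemma 8.1.** *For $1\le j\le2J$, we have*
$$\psi_{k+j}(t+\theta j)\ge\psi_k(t)+j,\qquad\psi_{k+j}(t-\theta j)\le\psi_k(t)-j.$$

*Proof.* By monotonicity, $\psi_{k+j}(t+\theta j)$ is at least the mean of $\psi_{k+j}$ on $[t+\theta j/2,t+\theta j]$. By (6.1) and (G3), this differs from the mean of $\psi_k$ on the same interval by at most $12AMj$. By (8.1), the latter mean is at least $\psi_k(t)+c_0\theta j/2$. The first inequality follows from the choice of $\theta$, and the second is symmetric. ∎

Let $\Theta_j$ be the truncation to $[0,1]$ of the function
$$\frac12+\frac{\psi_{k+j}-\psi_k(t)}{2j}.$$
By Lemma 8.1, it is the distribution function of a probability measure $\nu_j$ on $I_j$. Moreover,
$$\nu_j\le\frac{\pi_{k+j}}{2j},\qquad\pi_{k+j}(I_j)\ge2j,\qquad|\Theta_j-\Theta_{j-1}|\le\frac{C\sqrt{\omega_{k+j-1}}}j\ \text{ a.e. }(j\ge2),\tag{8.2}$$
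where the last bound follows from (6.1). The measure $\nu_j$ specifies where the flow crosses gap $k+j$.

Grouping the indices $j$ into dyadic blocks and applying (G3) to each block gives
$$\sum_{j=1}^{2J}\frac1{j^2}\int_{t-13\theta j}^{t+13\theta j}(\omega_{k+j-1}+\omega_{k+j})\le C\log n.\tag{8.3}$$

### 8.3. Proof of Theorem 3.1

Part (b) follows from Lemma 6.2, (G2) and (G5). In part (a), the tail bound follows from the bound on the standard deviation, by log-concavity.

Put $Y_j=\int\lambda_{k+j}\,d\nu_j$ and $\alpha_j=\min\{1,(2J-j)/J\}$. Then
$$\sum_{j=j_0}^{2J-1}\alpha_j(Y_j-Y_{j+1})=Y_{j_0}-\frac1J\sum_{j=J+1}^{2J}Y_j.$$
Hence $\lambda_k(t)=X_1+X_2+X_3+X_4$, where
$$
\begin{aligned}
X_1&=\lambda_k(t)-\lambda_{k+j_0}(t),\\
X_2&=\bigl(\Lambda_{k+2J}(t)-\Lambda_{k+J}(t)\bigr)/J,\\
X_3&=\lambda_{k+j_0}(t)-Y_{j_0}+\sum_{j=j_0}^{2J-1}\alpha_j\int\lambda_{k+j+1}\,d(\nu_j-\nu_{j+1})+\frac1J\sum_{j=J+1}^{2J}\bigl(Y_j-\lambda_{k+j}(t)\bigr),\\
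X_4&=\sum_{j=j_0}^{2J-1}\alpha_j\int(\lambda_{k+j}-\lambda_{k+j+1})\,d\nu_j.
\end{aligned}
$$
We bound the four standard deviations separately.

The variable $X_1$ is nonnegative and log-concave. By Markov's inequality and (G4),
$$\operatorname{sd}X_1\le4\,\mathbb EX_1\le C\log^3n.$$
By Lemma 5.2, $\operatorname{sd}X_2\le2n/J\le C$.

In $X_3$, each row is integrated against a signed measure of total mass zero. Integration by parts gives $X_3=\sum_{j=j_0}^{2J}\int h_j\,d\lambda_{k+j}$, with $h_j$ supported on $I_j$. We have $|h_{j_0}|\le1$, and $|h_j|\le|\Theta_j-\Theta_{j-1}|+1/J$ for $j>j_0$. By (5.1), (8.2) and (8.3),
$$\operatorname{Var}X_3\le C(j_0+\log n).$$

It remains to treat $X_4$. Let $j_0\le j<2J$ and $s\in I_j$. Consider the dyadic interval $I\ni s$ with $2\theta j\le|I|<4\theta j$. It satisfies
$$I_j\subset3I,\qquad5I\subset[t-13\theta j,t+13\theta j].$$
By (8.2), (G3) and $j\ge M\beta^2$,
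$$|I|\,\pi_{k+j}(3I)^2\ge8\theta j^3\ge\beta^2(1+M\theta j^2)\ge\beta^2\Bigl(1+\int_{5I}\omega_{k+j}\Bigr).$$
So $(k+j,I)$ is tight. We may therefore assign $s$ to the shortest dyadic interval $I\ni s$ for which $(k+j,I)$ is tight. Its length lies between $n^{-3}$ and $4\theta j$, so only $O(\log n)$ lengths occur.

Fix one such length $r$. Let $\theta_{k+j,I}$ be the restriction of $\alpha_j\nu_j$ to the points assigned to an interval $I$ of length $r$. Write $a$ for its mass, and put $m=\int_{5I}\omega_{k+j}$. The assigned points lie in halves of $I$ that are not tight. Definition 7.2, applied to those halves, and (8.2) give
$$\sqrt r\,a\le\frac{\beta\sqrt{2(1+m)}}j.$$
If $m\ge1$, then $ra^2\le4\beta^2m/j^2$. If $m<1$, then $r<1$, and so $ra^2\le2\beta a/j$.

For fixed $j$, the masses sum to at most $1$, and the intervals $5I$ cover almost every point at most five times. Thus
$$r\sum_Ia_{k+j,I}^2\le\frac{2\beta}j+\frac{20\beta^2}{j^2}\int_{t-13\theta j}^{t+13\theta j}\omega_{k+j}.$$
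By (8.3), the sum of the right side over $j$ is at most $C\beta^2\log n=C\log^4n$. Proposition 7.3 shows that the part of $X_4$ belonging to the length $r$ has standard deviation at most $C\log^2n$. Summing over the $O(\log n)$ lengths gives $\operatorname{sd}X_4\le C\log^3n$.

The four bounds together give $\operatorname{sd}\lambda_k(t)\le C\log^3n$. ∎

### 8.4. Proof of Corollary 3.2

Let $\Pi_i$ count the occurrences of the letter $i$. The Komlós–Major–Tusnády theorem [13] couples a unit rate Poisson process, minus its mean, with a Brownian motion. On $[0,T]$ the error exceeds $C\log T+x$ with probability at most $Ce^{-cx}$.

The mean of $\Pi_i(t)$ differs from $Nt$ by at most $An\sqrt N$. Using the modulus of continuity of Brownian motion, we obtain a coupling in which, with probability at least $1-n^{-10}/2$,
$$\max_i\sup_{t\le n}\Bigl|\frac{\Pi_i(t)-Nt}{\sqrt N}-B_i(t)\Bigr|\le C\sqrt{n\log N}\,N^{-1/4}.$$
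Each row is $4n^2$-Lipschitz in the input, and $N\ge n^{11}$. So on this event, $(\ell_k(t)-Nt)/\sqrt N$ is within $1$ of $\lambda_k(t)$. Now apply Theorem 3.1(a). ∎

## 9. Future research

The main remaining problem is rigidity for locally uniform permutations with a fixed density. Lemma 4.1 applies to them, and it again makes the likelihood log-concave in the row lengths under positive dependence. However, the row lengths are then integers with spacing of order one, and we know no discrete substitute for Proposition 7.3.

Supermodularity enters our proof only through the signs of the numbers $K_{m,t}$. We do not know whether it is necessary. Nor do we know whether $\log^3n$ can be replaced by $\sqrt{\log n}$, with a Gaussian limit, or whether the theorem holds for most rows at every prescribed time of order $n$.

Finally, Theorem 3.1 compares a row with its mean. For smooth drifts, one would like to show that the mean lies equally close to a limit shape, and then to identify the local statistics of the rows.

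## References

1. O. Ajanki, L. Erdős and T. Krüger. Universality for general Wigner-type matrices. *Probab. Theory Related Fields* 169, 2017.
2. Yu. Baryshnikov. GUEs and queues. *Probab. Theory Related Fields* 119, 2001.
3. P. Biane, P. Bougerol and N. O'Connell. Littelmann paths and Brownian paths. *Duke Math. J.* 130, 2005.
4. P. Biane, P. Bougerol and N. O'Connell. Continuous crystal and Duistermaat–Heckman measure for Coxeter groups. *Adv. Math.* 221, 2009.
5. L. V. Bogachev and Z. Su. Gaussian fluctuations of Young diagrams under the Plancherel measure. *Proc. R. Soc. A* 463, 2007.
6. H. J. Brascamp, E. H. Lieb and J. L. Lebowitz. The statistical mechanics of anharmonic lattices. *Bull. Inst. Internat. Statist.* 46, 1975.
7. V. I. Danilov and G. A. Koshevoy. The octahedron recurrence and RSK-correspondence. arXiv:math/0703414.
8. L. Erdős, H.-T. Yau and J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. *Adv. Math.* 229, 2012.
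9. D. Feyel and A. S. Üstünel. The notion of convexity and concavity on Wiener space. *J. Funct. Anal.* 176, 2000.
10. C. Greene. An extension of Schensted's theorem. *Adv. Math.* 14, 1974.
11. J. Gustavsson. Gaussian fluctuations of eigenvalues in the GUE. *Ann. Inst. H. Poincaré Probab. Statist.* 41, 2005.
12. B. Klartag. Concentration of measures supported on the cube. arXiv:1208.1125.
13. J. Komlós, P. Major and G. Tusnády. An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* 32, 1975.
14. L. Lovász and S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30, 2007.
15. A. Magazinov and R. Peled. Concentration inequalities for log-concave distributions with applications to random surface fluctuations. arXiv:2006.05393.
16. M. Noumi and Y. Yamada. Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions. arXiv:math-ph/0203030.
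17. N. O'Connell. A path-transformation for random walks and the Robinson–Schensted correspondence. *Trans. Amer. Math. Soc.* 355, 2003.
18. N. O'Connell and M. Yor. A representation for non-colliding random walks. *Electron. Commun. Probab.* 7, 2002.
19. J. Sjöstrand. Monotone subsequences in locally uniform random permutations. arXiv:2207.11505.
20. R. P. Stanley. *Enumerative Combinatorics*, Volume 2. Cambridge University Press, 1999.
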